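\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Almost Ricci-flat $4$-manifolds and closed $2$-forms]
{Almost Ricci-flat $4$-manifolds and closed $2$-forms of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch and Lott proved that a noncollapsed spin $4$-manifold with nonzero
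$\widehat A$-genus, an upper Ricci curvature bound and almost nonnegative
scalar curvature is diffeomorphic to a $K3$ surface. We give a simpler proof.
The classification of hyperK\"ahler ALE spaces and the resolution of
singularities are replaced by one use of the contraction mapping principle.
\end{abstract}
\maketitle

\section{Introduction}

A pinching theorem says that a manifold which almost satisfies a curvature
condition is diffeomorphic to one which satisfies it exactly. For
Ricci-flatness in dimension four, such a theorem has to contend with bubbling:
even with bounds on volume and diameter, topology can disappear into the
singular points of a limit orbifold. Kapovitch and Lott \cite{KL19} proved a
pinching theorem for spin manifolds of nonzero signature by identifying each
of the bubbles. The point of this paper is that the bubbles need not be
identified.

Below we state the theorem and the perturbation result behind the new proof,
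sketch the argument, and compare it with earlier work.

\subsection{Statement of results}

We write $S$ for scalar curvature. A $K3$ surface is a compact connected
complex surface with trivial canonical bundle and $H^1(\mathcal O)=0$. The
following is \cite[Theorem 1.1]{KL19}.

\begin{thm}\label{main}
For all $v>0$ and $\Upsilon<\infty$, one can find $\epsilon>0$ such that every
closed connected Riemannian spin $4$-manifold $(M,g)$ satisfying
\[
\widehat A(M)\neq0,\quad \vol(M)\ge v,\quad \diam(M)\le1,\quad
\Ric\le\Upsilon g,\quad S\ge-\epsilon
\]
is diffeomorphic to a $K3$ surface.
\end{thm}

We produce the complex structure with the next proposition. Superscripts $\pm$
denote the self-dual and anti-self-dual parts of a $2$-form. The $C^k$ norms
and the $L^2$-Sobolev norms $H^k$ are defined by the Levi-Civita connection.

\begin{prop}\label{perturb}
There is a universal $\delta>0$ for which the following holds. Let $(M,g)$ be
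a closed oriented Riemannian $4$-manifold with
\begin{equation}\label{bg}
\inj(M)\ge1,\qquad |\nabla^k\Rm|\le1\quad(0\le k\le10).
\end{equation}
Let $\Omega$ be a smooth closed complex-valued $2$-form with
\begin{equation}\label{small}
|\Omega^+|\ge\tfrac12,\qquad \|\Omega\|_{C^5}\le2,\qquad
\|\Omega^-\|_{H^5}+\|\Omega\wedge\Omega\|_{H^5}\le\delta .
\end{equation}
Then $M$ has a complex structure, inducing the given orientation, whose
canonical bundle is holomorphically trivial.
\end{prop}

The number $\delta$ does not depend on the volume, the diameter, the spectrum
or the topology of $M$. This is what makes the proposition easy to apply.

\subsection{Outline of the proof of Theorem \ref{main}}

A sequence of counterexamples degenerates to a compact orbifold with a finite
tree of ALE orbifolds attached. As in \cite{KL19}, harmonic spinors converge to
a parallel spinor on the compact orbifold, and this spinor propagates along the
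tree. Its square is a closed $2$-form of square zero on each piece.

At this stage we discard the original metrics. Only the diffeomorphism type is
at issue, so we may reassemble the pieces at any scales we like. We enlarge
every piece, and make each one much larger than the pieces attached to it. The
resulting manifold is nearly flat at unit scale. Cutting off primitives joins
the $2$-forms into one closed form, whose square is small in $H^5$.
Proposition \ref{perturb} then applies, once, to the whole manifold.

\subsection{Related results}

Our proof shares with \cite{KL19} the general compactness theory for
$4$-manifolds with bounded Ricci curvature, quoted in Subsections
\ref{limit} and \ref{tree}. The use of parallel spinors is also taken from
\cite{KL19}. We give short complete proofs of the two facts that we need about
them. The second, Lemma \ref{witten}, is Nakajima's \cite{Na90} application of
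Witten's argument \cite{Wi81}, arranged so that it needs no weighted spaces.

The main difference lies in what follows. In \cite{KL19}, the deepest bubbles
are deformed to minimal resolutions by Kronheimer's classification \cite{Kr89}.
A theorem of Bando on hyperK\"ahler ALE orbifolds \cite[Theorem 4]{Ba90} allows
this to be repeated at each level of the tree. Finally, the crepant resolution
of the limit is given a hyperK\"ahler structure, and the classification of
compact hyperK\"ahler surfaces is invoked. None of these results is used here.
The only complex geometry that we need is the Newlander--Nirenberg theorem,
Serre duality and the Riemann--Roch formula.

Several known ideas enter the replacement. Describing a complex surface by a
closed $2$-form of square zero is classical. Donaldson \cite{Do06} treated
such algebraic conditions on closed $2$-forms as elliptic equations, and
Foscolo \cite{Fo19} used this for gluing. Combining a global $L^2$ bound with
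local regularity is Joyce's strategy \cite[Chapter 11]{Jo00}. The $L^2$ bound
in Section \ref{sect3} is the standard one used, for instance, in \cite{DS89}.
Our glued metrics are of the type that Ozuch \cite{Oz22} calls na\"ive
desingularizations. A recent preprint \cite{OAI26} announces a proof of
Donaldson's conjecture that positive triples of closed $2$-forms deform to
hyperK\"ahler triples. That statement is far stronger than what is needed here,
and we make no use of it.

\subsection{Structure of the paper}

Section \ref{sect2} deduces Theorem \ref{main} from Proposition \ref{perturb}.
Section \ref{sect3}, which can be read on its own, proves the proposition.

\section{Proof of Theorem \ref{main}}\label{sect2}

Suppose that the theorem fails for some $v$ and $\Upsilon$, where we may take
$\Upsilon\ge0$. We obtain closed connected spin $4$-manifolds $(M_i,g_i)$,
which we orient suitably, such that
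\begin{itemize}
\item $\widehat A(M_i)>0$,
\item $\vol(M_i)\ge v$ and $\diam(M_i)\le1$,
\item $\Ric_{M_i}\le\Upsilon g_i$ and $S_{M_i}\ge-1/i$, and
\item no $M_i$ is diffeomorphic to a $K3$ surface.
\end{itemize}
In particular $\Ric_{M_i}\ge-(1+3\Upsilon)g_i$. We pass to subsequences freely.

\subsection{The limit orbifold}\label{limit}

All of our orbifolds have finitely many singular points and a connected regular
part. A \emph{chart at a singular point} of a smooth Riemannian orbifold is
modelled on $B/\Gamma$. Here $B\subset\R^4$ is a ball about $0$, the finite
group $\Gamma$ acts orthogonally and freely on $S^3$, and the lifted metric is
smooth on $B$ and agrees with the Euclidean metric $g_0$ at $0$.

The bounds on Ricci curvature, volume and diameter give a uniform bound on
$\int_{M_i}|\Rm|^2$ \cite[Theorem 1.13]{CN15}. They therefore imply the
following.

\begin{thm}[{\cite[Theorem 2.6]{An90}, \cite[\S5]{BKN89}}]\label{compact}
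A subsequence of $(M_i,g_i)$ converges in the Gromov--Hausdorff sense to a
compact orbifold $(X,g_X)$, and $\vol(M_i)\to\vol(X)$. In harmonic coordinates
on $X_{reg}$, the metric $g_X$ is in $W^{2,p}_{loc}$ for all $p<\infty$. There
are domains $K_i$ exhausting $X_{reg}$, each the complement of small balls
about the singular points, and embeddings $\sigma_i\colon K_i\to M_i$ with
$\sigma_i^*g_i\to g_X$ in $C^1_{loc}$. If $\Ric_X=0$ on $X_{reg}$, then $X$ is a
smooth Riemannian orbifold.
\end{thm}

There are only finitely many orientations and spin structures on $X_{reg}$, so
we may assume that all the $\sigma_i$ induce the same ones. We denote the
half-spinor bundles by $\bS^\pm$ and the Dirac operator by $D$.

\subsection{A parallel spinor on $X$}

\begin{lem}\label{root}
The bundle $\bS^+$ over $X_{reg}$ has a nonzero parallel section, and $X$ is a
smooth Ricci-flat orbifold.
\end{lem}

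\begin{proof}
By the index theorem, $M_i$ has a positive harmonic spinor $\phi_i$ with
$\|\phi_i\|_{L^2}=1$. The Lichnerowicz formula $D^2=\nabla^*\nabla+S/4$ gives
$\|\nabla\phi_i\|_{L^2}^2\le1/(4i)$. The Sobolev inequality
$\|f\|_{L^4}\le C(\|df\|_{L^2}+\|f\|_{L^2})$ holds on $M_i$ with a uniform
constant \cite[Chapter 3]{He99}. Applied to $f=|\phi_i|$, it bounds
$\|\phi_i\|_{L^4}$. So if $K\subset X_{reg}$ is a compact domain with
$\vol(X-K)$ small enough, then for large $i$,
\[
\int_{M_i-\sigma_i(K)}|\phi_i|^2\le
\|\phi_i\|_{L^4}^2\,\vol(M_i-\sigma_i(K))^{1/2}\le\tfrac12 .
\]
Identify the spinor bundles of $\sigma_i^*g_i$ and $g_X$ in the usual way
\cite{BG92}. The spin connections then converge in $C^0_{loc}$. A subsequence of
$\sigma_i^*\phi_i$ converges, weakly in $H^1_{loc}$ and strongly in
$L^2_{loc}$, to a spinor $\psi$ with $\nabla\psi=0$ and
$\int_K|\psi|^2\ge\frac12$. Thus $|\psi|$ is a nonzero constant.

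The connection coefficients are in $W^{1,p}_{loc}$, so the equation
$\nabla\psi=0$ puts $\psi$ in $W^{2,p}_{loc}$. Hence the curvature annihilates
$\psi$ almost everywhere, and for every vector $V$,
\[
\tfrac12\Ric(V)\cdot\psi=\textstyle\sum_a e_a\cdot R(e_a,V)\psi=0 .
\]
So $\Ric_X=0$, and Theorem \ref{compact} shows that $X$ is smooth.
\end{proof}

\subsection{The bubble tree}\label{tree}

In a chart with coordinate $y$, we write $a=O(|y|^m)$ if
$|\partial^ka|\le C_k|y|^{m-k}$ for every $k\ge0$. A complete orbifold is
\emph{ALE} if the complement of a compact set has a \emph{chart at infinity},
modelled on $(\R^4-B)/\Gamma$, in which $g=g_0+O(|y|^{-4})$.

We quote the structure theorem of Anderson--Cheeger \cite{AC91} and Bando
\cite{Ba90}; the decay rate comes from \cite[Theorem 1.5]{BKN89}. The theorem
holds for any sequence as in Theorem \ref{compact} and involves no spin
hypothesis.

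\begin{thm}\label{bubbles}
For large $i$ in a subsequence, $M_i$ has the following description. There is a
finite rooted tree with an orbifold $(Y_u,g_u)$ at each vertex $u$. The root
carries $X$, and the other $Y_u$ are Ricci-flat and ALE. The children $w$ of $u$
correspond bijectively to the singular points of $Y_u$. The chart at such a
point and the chart at infinity of $Y_w$ are modelled on the same cone
$\R^4/\Gamma_w$. Remove a small ball about every singular point, truncate every
end, and match the boundaries by dilations in these charts. The resulting
manifold is diffeomorphic to $M_i$, by a map that agrees with $\sigma_i$ on the
part coming from $X$.
\end{thm}

The form of the matching maps comes from the neck theorem of \cite{AC91}. A
neck is a chain of annuli, each of which, after rescaling, is $C^1$-close to an
annulus in the flat cone. The transition maps are then $C^1$-close, hence
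isotopic, to similarities of the cone. We have absorbed the resulting isometry
into the chart at infinity. Changing the radii of the balls and truncations
does not affect the diffeomorphism type.

Fix one such $i$ and put $M=M_i$. The regular part of each $Y_u$ inherits an
orientation and a spin structure from $M$. On $X_{reg}$ they are the ones used
in Lemma \ref{root}.

\subsection{Parallel spinors on the bubbles}

Each chart lifts to $B-\{0\}$ or to $\R^4-B$, and these are simply connected.
There we trivialize the spinor bundles by means of the $\Gamma$-equivariant
orthonormal frame $g^{-1/2}\partial_1,\dots,g^{-1/2}\partial_4$. The group
$\Gamma$ acts on spinors through a lift $\Gamma\to\mathrm{Spin}(4)$, which is
determined by the spin structure on $S^3/\Gamma$. In particular, $\bS^\pm$
extend over the singular points as orbifold bundles. The same lift occurs on
the two sides of each gluing, because both spin structures come from $M$.

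\begin{lem}\label{witten}
Let $w$ be a vertex other than the root, and let $s$ be a constant positive
spinor fixed by $\Gamma_w$. Then $Y_w$ has a parallel spinor $\psi$ with
$\psi=s+O(|y|^{-4})$ at infinity.
\end{lem}

\begin{proof}
Let $\psi_0$ be a smooth positive spinor equal to $s$ near infinity. Then
$\nabla\psi_0=O(|y|^{-5})$. Since $S=0$, the Lichnerowicz formula gives
\begin{equation}\label{lich}
\|D\phi\|_{L^2}=\|\nabla\phi\|_{L^2}
\end{equation}
for compactly supported $\phi$. The same identity holds for
$\phi\in\psi_0+C_c^\infty$, since the boundary term at $|y|=r$ is at most
$Cr^3r^{-5}$.

We claim that $D(C_c^\infty(\bS^+))$ is dense in $L^2(\bS^-)$. An element $\chi$
of its orthogonal complement is smooth and satisfies $D\chi=0$. Take compactly
supported cutoffs $\zeta_r$, equal to $1$ on an exhausting family of sets, with
$|d\zeta_r|\le C/r$. By \eqref{lich},
$\|\nabla(\zeta_r\chi)\|_{L^2}\le C\|\chi\|_{L^2}/r$. So $\chi$ is parallel and
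square integrable, which forces $\chi=0$.

Choose $\xi_k\in C_c^\infty$ with $D(\psi_0+\xi_k)\to0$ in $L^2$. By
\eqref{lich}, $\nabla(\psi_0+\xi_k)\to0$ in $L^2$. The Sobolev inequality
$\|f\|_{L^4}\le C\|df\|_{L^2}$, valid for compactly supported functions on an
ALE space, shows that $\xi_k$ is bounded in $L^4$. If $\xi$ is a weak limit,
then $\psi=\psi_0+\xi$ is parallel. Its length is constant, so
$\partial\psi=O(|y|^{-5})$ in the chart at infinity. Hence $\psi$ differs from a
constant by $O(|y|^{-4})$. The constant is $s$, because $\xi\in L^4$.
\end{proof}

Suppose that $Y_u$ has a nonzero positive parallel spinor $\psi_u$, and let $w$
be a child of $u$. In the chart at the corresponding singular point the
connection is smooth on $B$, so $\psi_u$ extends smoothly over $0$. Its value
$s_w$ there is fixed by $\Gamma_w$. Lemma \ref{witten} gives a parallel spinor
$\psi_w$ on $Y_w$ asymptotic to $s_w$. Starting from Lemma \ref{root}, we obtain
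parallel spinors of one common length on all the $Y_u$.

Under the isomorphism $\Sym^2\bS^+\cong\Lambda^+\otimes\C$, the square of a
spinor is a null vector. Hence $\Omega_u=\psi_u\otimes\psi_u$ is a parallel
self-dual $2$-form with $\Omega_u\wedge\Omega_u=0$. We normalize so that
$|\Omega_u|=1$ for all $u$. The constant form $\Theta_w=s_w\otimes s_w$ on
$\R^4/\Gamma_w$ has the same properties with respect to $g_0$. In the two charts
belonging to the edge from $u$ to $w$, the closed forms $\Omega_u-\Theta_w$ and
$\Omega_w-\Theta_w$ are $O(|y|)$ and $O(|y|^{-4})$, respectively. Integrating
along rays, from $0$ in the first case and from infinity in the second, gives
$\Gamma_w$-invariant primitives. Thus
\begin{equation}\label{asymp}
\begin{aligned}
g_u&=g_0+O(|y|), & \Omega_u&=\Theta_w+d\alpha_w, & \alpha_w&=O(|y|^2),\\
g_w&=g_0+O(|y|^{-4}), & \Omega_w&=\Theta_w+d\beta_w, & \beta_w&=O(|y|^{-3}).
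\end{aligned}
\end{equation}

\subsection{Reassembling the pieces}

\begin{lem}\label{glue}
The manifold $M$ carries a metric $g$ and a closed $2$-form $\Omega$ that
satisfy \eqref{bg} and \eqref{small}.
\end{lem}

\begin{proof}
Let $N$ be the height of the tree and let $L$ be large. For a vertex $u$ at
distance $j$ from the root, put $\lambda_u=L^{10^{N-j}}$. Then $\lambda_u\ge L$,
and $\lambda_u=\lambda_w^{10}$ when $w$ is a child of $u$. Multiply the metric
and all of the forms on $Y_u$ by $\lambda_u^2$, without changing their names,
and use the coordinate $x=\lambda_uy$ in each chart of $Y_u$. The components of
$g_0$ and $\Theta_w$ are unchanged. The constants below are independent of $L$.

Consider an edge from $u$ to $w$, and write $\lambda=\lambda_w$. We glue along
\[
A_w=\{\lambda^3\le|x|\le2\lambda^3\}\subset\R^4/\Gamma_w,
\]
keeping $|x|\ge\lambda^3$ in the chart of $Y_u$ and $|x|\le2\lambda^3$ in the
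chart of $Y_w$. On $A_w$, the old coordinate $|y|$ is comparable to
$\lambda^{-7}$ in $Y_u$ and to $\lambda^2$ in $Y_w$. So for large $L$ the annuli
lie in the charts and are disjoint, and by Theorem \ref{bubbles} the glued
manifold is $M$. From \eqref{asymp}, the $x$-derivatives on $A_w$ satisfy
\begin{align*}
|\partial^k(g_u-g_0)|&\le C_k\lambda^{-7-3k}, &
|\partial^k\alpha_w|&\le C_k\lambda^{-4-3k},\\
|\partial^k(g_w-g_0)|&\le C_k\lambda^{-8-3k}, &
|\partial^k\beta_w|&\le C_k\lambda^{-5-3k}.
\end{align*}
Take a cutoff $\zeta$ on $A_w$ that is $0$ near the inner boundary and $1$ near
the outer boundary, with $|\partial^k\zeta|\le C_k\lambda^{-3k}$. On $A_w$ set
\[
g=\zeta g_u+(1-\zeta)g_w,\qquad
\Omega=\Theta_w+d\bigl(\zeta\alpha_w+(1-\zeta)\beta_w\bigr).
\]
Away from the annuli, use the given metrics and forms. Then $\Omega$ is closed,
and on $A_w$,
\begin{equation}\label{error}
|\partial^k(g-g_0)|+|\partial^k(\Omega-\Theta_w)|\le C_k\lambda^{-7}.
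\end{equation}

Before rescaling, each $Y_u$ has bounded curvature and curvature derivatives,
and its injectivity radius at distance $r$ from the singular set is at least
$c\min(1,r)$. Each piece has been enlarged by a factor of at least $L$, and the
retained part stays at distance at least $cL^3$ from the singular set. Together
with \eqref{error}, this shows that $\inj(M,g)\to\infty$ and
$\sup|\nabla^k\Rm|\to0$ as $L\to\infty$. So \eqref{bg} holds for large $L$.

Away from the annuli, $\Omega$ is parallel, self-dual, of unit length and of
square zero. By \eqref{error}, the first two conditions in \eqref{small} hold
for large $L$. Moreover, $\Omega^-$ and $\Omega\wedge\Omega$ are supported in the
annuli, and their $C^5$ norms on $A_w$ are at most $C\lambda_w^{-7}$. Since
$\vol(A_w)\le C\lambda_w^{12}$,
\[
\|\Omega^-\|_{H^5}+\|\Omega\wedge\Omega\|_{H^5}
\le C\sum_w\lambda_w^{-7}\lambda_w^{6}\le C'L^{-1}.
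\]
This is at most $\delta$ for large $L$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{glue} and Proposition \ref{perturb}, the oriented manifold $M$ is
a complex surface with trivial canonical bundle. As $c_1=0$, its Todd genus is
$\widehat A(M)$. Serre duality and the Riemann--Roch formula give
\[
2-\dim H^1(\mathcal O)=\chi(\mathcal O)=\widehat A(M).
\]
The right side is positive. It is also even, since the Dirac operator is
quaternionic linear in dimension four. Hence $H^1(\mathcal O)=0$, and $M=M_i$ is
a $K3$ surface. This contradicts the choice of $M_i$ and proves Theorem
\ref{main}. \qed

\begin{rmk}
The particular exponents in Lemma \ref{glue} are unimportant. What matters is
that $\Omega_w-\Theta_w$ decays fast enough to be square integrable at infinity.
Any decay order greater than two for the ALE metrics would suffice.
\end{rmk}

\section{Proof of Proposition \ref{perturb}}\label{sect3}

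Write $\|\cdot\|$ for the $H^5$ norm. In this section $C$ denotes a universal
constant. By \eqref{bg}, $M$ is covered, with universally bounded overlap, by
normal coordinate balls of a fixed radius in which the metric is uniformly
controlled. Applying the Sobolev and interior elliptic estimates on these balls,
and summing, gives for forms $a$ and $b$
\begin{gather}
\|a\|_{C^{2,1/2}}\le C\|a\|,\qquad \|a\wedge b\|\le C\|a\|\,\|b\|,\label{sob}\\
\|a\|\le C\bigl(\|a\|_{L^2}+\|da\|_{H^4}+\|d^*a\|_{H^4}\bigr).\label{ell}
\end{gather}

\begin{lem}\label{T}
There is a linear map $T$ from self-dual $2$-forms to closed $2$-forms, both of
class $H^5$, such that
\[
(Ta)^+=a,\qquad d^*Ta=2d^*a,\qquad \|Ta\|\le C\|a\|.
\]
\end{lem}

\begin{proof}
The Hodge star preserves harmonic $2$-forms and interchanges exact and coexact
ones. So the Hodge decomposition of a self-dual form reads $a=h+b+*b$, with $h$
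harmonic and self-dual and $b$ exact. Put $Ta=h+2b$. This form is closed, its
self-dual part is $a$, and $d^*Ta=2d^*b=2d^*a$. By orthogonality,
\[
\|Ta\|_{L^2}^2=\|h\|_{L^2}^2+4\|b\|_{L^2}^2\le2\|a\|_{L^2}^2 .
\]
The $H^5$ bound now follows from \eqref{ell}.
\end{proof}

We look for a closed form $\eta$ with $(\Omega+\eta)^2=0$, that is,
\begin{equation}\label{eqn}
2\,\Omega^+\wedge\eta^+
=-\bigl(\Omega\wedge\Omega+2\,\Omega^-\wedge\eta+\eta\wedge\eta\bigr).
\end{equation}
The self-dual form $\tau=\overline{\Omega^+}/(2|\Omega^+|^2)$ satisfies
$2\,\Omega^+\wedge\tau=\dvol$ and $\|\tau\|_{C^5}\le C$. Define
\[
F(\eta)=-\bigl[*(\Omega\wedge\Omega+2\,\Omega^-\wedge\eta+\eta\wedge\eta)\bigr]\,\tau .
\]
A fixed point of $TF$ is closed and has $\eta^+=F(\eta)$, so it solves
\eqref{eqn}. By \eqref{small}, \eqref{sob} and Lemma \ref{T}, there is a
universal $C_0$ such that $\|TF(0)\|\le C_0\delta$ and
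\[
\|TF(\eta)-TF(\eta')\|\le C_0\bigl(\delta+\|\eta\|+\|\eta'\|\bigr)\|\eta-\eta'\| .
\]
For small $\delta$, the map $TF$ is therefore a contraction of the ball
$\|\eta\|\le2C_0\delta$. Let $\eta$ be its fixed point.

By \eqref{sob}, $\eta$ is of class $C^{2,1/2}$ and $|\eta|\le C\delta$. By Lemma
\ref{T} it satisfies
\[
(dd^*+d^*d)\eta=2\,dd^*F(\eta).
\]
Here $F$ is a fiberwise polynomial with smooth coefficients, whose fiber
derivative at $\eta$ is at most $C\delta$. For small $\delta$ this is a
quasilinear elliptic system, so $\eta$ is smooth by Schauder theory.

The form $\Omega'=\Omega+\eta$ is now smooth and closed, with
$\Omega'\wedge\Omega'=0$. For small $\delta$ we also have
\[
\Omega'\wedge\overline{\Omega'}
=\bigl(|\Omega^++\eta^+|^2-|\Omega^-+\eta^-|^2\bigr)\dvol>0 .
\]
Thus at each point $\Omega'=\theta_1\wedge\theta_2$, where
$\theta_1,\theta_2,\bar\theta_1,\bar\theta_2$ is a basis of the complexified
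cotangent space. Hence $\ker\Omega'\subset TM\otimes\C$ is the bundle $T^{0,1}$
of an almost complex structure that induces the given orientation. For sections
$V,W$ of this kernel, $d\Omega'=0$ gives $\mathcal L_V\Omega'=0$, and so
\[
\iota_{[V,W]}\Omega'=\mathcal L_V\iota_W\Omega'-\iota_W\mathcal L_V\Omega'=0 .
\]
By the Newlander--Nirenberg theorem, the structure is integrable. The closed,
nowhere vanishing $(2,0)$-form $\Omega'$ is holomorphic, so it trivializes the
canonical bundle. \qed

\end{document}
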